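# Equivalence of MSO Graph Transductions Is Undecidable on Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether two deterministic MSO transductions between graphs of bounded treewidth produce isomorphic outputs on every input. This settles the problem left open by Bojańczyk and Schmude [MFCS'20]. Undecidability holds already for first-order transductions from trees to graphs of treewidth at most four, with one of the two transductions fixed. It persists when isomorphism is relaxed to any equivalence at least as fine as colour refinement. Consequently, the axiomatisation of rational functions by Bojańczyk, Lewandowski and Michno [POPL'27] has no recursively enumerable counterpart for graphs. We also find the exact boundary in terms of the maximum degree of the outputs: equivalence is decidable for degree two and undecidable for degree three.

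## 1 Introduction

**Equivalence of Transducers.** Deterministic transducers tend to have a decidable equivalence problem. Gurari [15] proved this for two-way string transducers, which define the same functions as string-to-string transductions in monadic second-order logic (MSO) [10]. Engelfriet and Maneth [11] extended the result to MSO transductions whose outputs are ordered trees, and Boiret, Piórkowski and Schmude [3] to unordered forests. The last result uses the *Hilbert method*: outputs are encoded as elements of a commutative ring, and the Basis Theorem supplies finite certificates of equivalence. The same method handles tree-to-string transducers with unrestricted copying [21].

Bojańczyk, Lewandowski and Michno [5] have recently developed a syntactic approach, giving a complete equational axiomatisation of the rational string functions. They suggest that such methods might help where automata methods have stalled, and they name trees and graphs as a case in point.

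**Graphs.** On arbitrary input graphs, equivalence of MSO transductions is undecidable simply because satisfiability of MSO is. The meaningful question concerns bounded treewidth, where the logic is decidable:

> Given two MSO transductions whose inputs and outputs are graphs of bounded treewidth, can one decide whether they have isomorphic outputs on every input?

Bojańczyk and Schmude [6] studied this problem and left it open. They proposed an extension of the Hilbert method, and showed that it works for a relaxation of isomorphism.

The usual sources of undecidability are absent here. The transductions are functions, their outputs have linear size, and neither side contains large grids. By comparison, the undecidability result of [3] concerns automata that copy and substitute polynomials, and that of [4] needs higher-order types.

**Our Contribution.** Our main result, Theorem 2.2, says that the problem is undecidable. The inputs are trees, the outputs are simple graphs of treewidth at most four, and the transductions are first-order. In every negative instance of the reduction, some pair of outputs is distinguished by colour refinement. Thus replacing isomorphism by a level of the Weisfeiler–Leman hierarchy does not help.

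The construction has three further consequences.

- No recursively enumerable proof system is sound and complete for equivalence of tree-to-graph transductions.
- No MSO-definable graph polynomial is a complete invariant for graphs of treewidth four, and these graphs have no encoding of the kind used in the Hilbert method.
- Equivalence of macro tree transducers is undecidable if one binary output symbol is commutative.

Undecidability also holds for outputs of maximum degree three. This is optimal: Theorem 7.1 gives an algorithm for degree two.

**Equality from Disequality.** To simulate a machine, a transduction would like to use an intermediate result many times, but it can use it only a bounded number of times. One can ask the input tree to supply many copies, one per subtree. A counterexample to equivalence must then be forced to contain *equal* copies. This is the central difficulty, since being a counterexample is a matter of things being *different*.

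We overcome it in two steps. First, using the parity gadget of Cai, Fürer and Immerman [7], we build two graphs that become isomorphic as soon as one of unboundedly many pairs of subterms coincides. A counterexample must therefore satisfy a long conjunction of disequalities. Second, we observe that $j\ge n$ is the conjunction of $j\neq 0,\dots,j\neq n-1$, and that this conjunction can be stored in a context with a single hole. Building the context for $n+1$ requires several equal copies of the context for $n$. Their equality is enforced by the contexts already built.

**Structure of the Paper.** Section 2 states the main theorem and gives a toy version of the reduction. Section 3 constructs the graphs, and Section 4 constructs the contexts that compare numbers. Section 5 proves the main theorem, and Section 6 derives its consequences. Section 7 treats degree two.

## 2 Graph Transductions and a Toy Version of the Reduction

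### 2.1 Definition of Transductions

All structures are finite. A *tree* is an ordered tree over a ranked alphabet, viewed as a structure with label predicates and a relation "$k$-th child" for each $k$. A *labelled graph* is a directed graph whose edges carry labels from a fixed finite set. Its treewidth is that of the underlying undirected graph. A *simple graph* is undirected and has no labels, loops or parallel edges.

**Definition 2.1 (Transduction).** An *MSO transduction* from trees to graphs consists of a finite set $I$ and MSO formulas $\varphi_i(x)$ and $\varphi_{\lambda,i,j}(x,y)$, for $i,j\in I$ and edge labels $\lambda$. On an input tree, the output vertices are the pairs $(x,i)$ satisfying $\varphi_i(x)$. There is a $\lambda$-edge from $(x,i)$ to $(y,j)$ when $\varphi_{\lambda,i,j}(x,y)$ holds. We call $x$ the *origin* of $(x,i)$.

The transduction is *local* if all its formulas are first-order and the origins of adjacent vertices are at bounded distance. Two transductions are *equivalent* if their outputs are isomorphic on every input.

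Simple graphs and vertex-coloured graphs are output in the same way. See [8] for background.

Colour refinement distinguishes two simple graphs exactly when some sentence of $\mathsf C^2$, the two-variable first-order logic with counting quantifiers, distinguishes them [16]. This is the only fact about it that our proofs use.

**Theorem 2.2 (Undecidability).** *There are a $\Sigma^0_1$-complete set $H\subseteq\mathbb N$, a local transduction $f$, and a computable sequence of local transductions $g_0,g_1,\dots$, all from trees to simple graphs of treewidth at most four, such that:*

1. *if $n\notin H$, then $f(w)\cong g_n(w)$ for every tree $w$;*
2. *if $n\in H$, then colour refinement distinguishes $f(w)$ from $g_n(w)$ for some tree $w$.*

*The same holds with "maximum degree at most three and bounded treewidth" in place of "treewidth at most four".*

Inequivalence is witnessed by a single input, so the equivalence problem is $\Pi^0_1$-complete. Trees form an MSO-definable class of labelled graphs of treewidth one, so the theorem covers the graph-to-graph problem. It does not matter whether edges count as elements of the output structure, because an edge of a local transduction is determined by an input node and a bounded amount of information.

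### 2.2 A Toy Version

The following example isolates the mechanism. It is not used later.

Consider terms over a constant $o$, a unary symbol $s$ and a binary symbol $c$. Call a term *degenerate* if it has a subterm of the form $c(u,u)$. Define contexts with one hole $\square$ by
$$K_0=\square,\qquad K_{h+1}=c\big(K_h(\square),\,K_h(s^h o)\big).$$
By induction, $K_h(s^j o)$ is degenerate if and only if $j<h$.

Now process a tree of arity four from the leaves upwards. Each node produces two pairs $(K,Y)$, and a leaf produces two copies of $(\square,o)$. An inner node does two things.

- It spends the first pair of each child on the four *checks* $K^{(1)}(Y^{(2)})$, $K^{(2)}(Y^{(3)})$, $K^{(3)}(Y^{(4)})$, $K^{(4)}(Y^{(1)})$, where superscripts indicate children.
- It spends the remaining four contexts and four terms on two copies of $\big(c(K(\square),K(Y)),\,s(Y)\big)$, with a different child supplying each occurrence of $K$, and likewise for $Y$.

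Nothing is used twice. Suppose that the $k$-th child produces two copies of $(K_{h_k},s^{h_k}o)$. All four checks are nondegenerate exactly when $h_1\le h_2\le h_3\le h_4\le h_1$. In that case, writing $h$ for the common value, the node produces two copies of $(K_{h+1},s^{h+1}o)$. Hence all checks in the tree are nondegenerate if and only if the tree is perfectly balanced.

It matters that the disequalities are tested in the output, after holes have been filled. Tree automata that compare sibling subtrees of their input have decidable emptiness [2].

## 3 Graphs of Terms

From now on, *terms* are built from a constant $o$, a binary symbol $\otimes$ and a ternary symbol $\mathsf{cmp}$. The height of $o$ is zero. We associate a labelled graph $G(t)$ with each term $t$. There are two variants, which differ only in their treatment of $\mathsf{cmp}$. Variant A gives treewidth four, and variant B gives degree three.

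### 3.1 The Gadgets

Signs $+$ and $-$ are multiplied as usual. Let $a=(a^+,a^-)$, $b=(b^+,b^-)$ and $c=(c^+,c^-)$ be pairs of vertices, and let $\lambda,\mu,\nu$ be labels. The *parity gadget* $\mathrm{Par}_{\lambda,\mu,\nu}(a;b,c)$, taken from [7], has four new vertices $m^{\sigma\tau}$, one for each pair of signs. Its edges are
$$a^{\sigma\cdot\tau}\xrightarrow{\ \lambda\ }m^{\sigma\tau},\qquad m^{\sigma\tau}\xrightarrow{\ \mu\ }b^\sigma,\qquad m^{\sigma\tau}\xrightarrow{\ \nu\ }c^\tau .$$
Swapping the two vertices in exactly two of the pairs $a,b,c$ extends to an automorphism of the gadget.

Every node of a term contributes three *interface vertices*: a *head* $r$ and a pair of *ports* $p=(p^+,p^-)$. There are edges labelled $\mathsf{port}$ from $r$ to both ports. Write $r_i$ and $p_i$ for the head and ports of the node's $i$-th child. The node also contributes a gadget, which depends on its symbol.

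- **Symbol $o$.** Add a new vertex and an edge labelled $\mathsf{leaf}$ from $p^+$ to it.
- **Symbol $\otimes$.** Add $\mathrm{Par}_{1,2,3}(p;p_1,p_2)$.
- **Symbol $\mathsf{cmp}$, variant A.** Add vertices $a^+,a^-$, with edges labelled $\mathsf{tie}$ from $a^\sigma$ to
$$p_1^\sigma,\qquad p_2^\sigma,\qquad p_3^{-\sigma}.$$
For each ordered pair of distinct $i,j\in\{1,2,3\}$, add a vertex $e_{ij}$ and edges
$$p^{\sigma}\xrightarrow{\mathsf{order}}e_{ij},\qquad e_{ij}\xrightarrow{\mathsf{child}}r_i,\qquad e_{ij}\xrightarrow{\mathsf{mate}}e_{ji},$$
where $\sigma=+$ if $j\equiv i+1\pmod 3$, and $\sigma=-$ otherwise.
- **Symbol $\mathsf{cmp}$, variant B.** Add two pairs of vertices $q,q'$ and the gadgets
$$\mathrm{Par}_{4,5,5}(q;p_1,p_2),\qquad \mathrm{Par}_{6,7,8}\big(q';q,(r_1,r_2)\big),\qquad \mathrm{Par}_{9,10,11}(p;q',p_3).$$

In variant A, the two ports stand for the two cyclic orders on the children. The head and ports of a term are those of its root.

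### 3.2 Flippable and Polarised Terms

*Modal formulas* describe vertices of labelled graphs. They are built from $\top$ by Boolean operations and two kinds of modalities. The formula $\langle\lambda\rangle\alpha$ says that some outgoing $\lambda$-edge leads to a vertex satisfying $\alpha$. The formula $\langle\lambda^{-1}\rangle\alpha$ says the same for incoming edges. A formula *orients* a pair $(a^+,a^-)$ if it holds at $a^+$ and fails at $a^-$.

**Definition 3.1.** A term $t$ is *flippable* if some automorphism of $G(t)$ fixes its head and swaps its ports.

It is *polarised* if there is a modal formula $\alpha_t$ such that, whenever $t$ occurs as a subterm of a term $t'$, the formula orients the ports of that occurrence in $G(t')$. In variant B, we require that $\alpha_t$ use only forward modalities.

**Lemma 3.2 (Gadget lemma).** *In both variants:*

1. *The term $o$ is polarised.*
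2. *The term $t\otimes u$ is flippable if $t$ or $u$ is flippable. It is polarised if both are polarised.*
3. *The term $\mathsf{cmp}(t,u,u)$ is flippable if $t$ is flippable or $t=u$.*
4. *The term $\mathsf{cmp}(t,u,u)$ is polarised if $t$ and $u$ are polarised and have different heights.*

*Proof.* We begin with two observations.

*Parity.* In $\mathrm{Par}_{\lambda,\mu,\nu}(a;b,c)$, suppose that $\beta$ orients $b$ and $\gamma$ orients $c$. If $\mu=\nu$, suppose also that $\beta$ fails at both vertices of $c$ and $\gamma$ fails at both vertices of $b$. Among the four new vertices, $\langle\mu\rangle\beta\wedge\langle\nu\rangle\gamma$ then holds only at $m^{++}$. Hence $\langle\lambda\rangle(\langle\mu\rangle\beta\wedge\langle\nu\rangle\gamma)$ orients $a$.

*Height.* From either port of a node, the following label sequences together lead to exactly the ports of its children:

- $(1,2)$ and $(1,3)$ for $\otimes$;
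- $(\mathsf{order},\mathsf{child},\mathsf{port})$ for $\mathsf{cmp}$ in variant A;
- $(9,10,6,8,\mathsf{port})$ and $(9,11)$ for $\mathsf{cmp}$ in variant B.

A sequence listed for one symbol cannot be followed from a port of a node with another symbol. So for every $h$ there is a forward formula that holds at a port exactly when the corresponding subterm has height $h$.

For item 1, take $\alpha_o=\langle\mathsf{leaf}\rangle\top$. Item 2 follows from the automorphisms of the parity gadget and the first observation.

*Item 3, variant A.* Suppose that $t=u$. Exchange the identical graphs of children 1 and 2, and fix $a^+$, $a^-$ and the graph of child 3.

Suppose instead that $t$ is flippable. Flip child 1, exchange the identical graphs of children 2 and 3, and swap $a^+$ with $a^-$. The edge $a^\sigma\to p_2^\sigma$ goes to $a^{-\sigma}\to p_3^\sigma$, which is an edge. The other $\mathsf{tie}$-edges are preserved in the same way.

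In both cases the children undergo a transposition $\pi$. A transposition reverses cyclic order. Therefore, sending $e_{ij}$ to $e_{\pi(i)\pi(j)}$ and swapping $p^+$ with $p^-$ completes the automorphism.

*Item 3, variant B.* If $t$ is flippable, flip child 1 and swap the vertices in each of $q$, $q'$ and $p$. If $t=u$, exchange children 1 and 2. This extends to the first parity gadget by $m^{\sigma\tau}\mapsto m^{\tau\sigma}$, with $q$ fixed. It swaps $r_1$ with $r_2$, so it extends to the other two gadgets by swapping the vertices in $q'$ and in $p$.

*Item 4.* By the second observation, there is a forward formula $\eta$ that holds at both ports of child 1 and fails at the ports of children 2 and 3.

In variant B, apply the first observation three times. The formulas $\eta\wedge\alpha_t$ and $\neg\eta\wedge\alpha_u$ give a formula orienting $q$. That formula and $\langle\mathsf{port}\rangle\eta$ give one orienting $q'$. That formula and $\alpha_u$ give one orienting $p$.

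In variant A, each of the six ports of the children has exactly one incoming $\mathsf{tie}$-edge. The formula
$$\kappa=\langle\mathsf{tie}^{-1}\rangle\langle\mathsf{tie}\rangle(\eta\wedge\alpha_t)$$
holds at those tied to $a^+$, namely $p_1^+,p_2^+,p_3^-$, and fails at the other three. Put
$$\rho_1=\langle\mathsf{port}\rangle\eta,\qquad \rho_2=\langle\mathsf{port}\rangle(\neg\eta\wedge\alpha_u\wedge\kappa).$$
Among $r_1,r_2,r_3$, the formula $\rho_1$ holds only at $r_1$, and $\rho_2$ only at $r_2$. Among the six vertices $e_{ij}$, the formula $\langle\mathsf{child}\rangle\rho_1\wedge\langle\mathsf{mate}\rangle\langle\mathsf{child}\rangle\rho_2$ therefore holds only at $e_{12}$. Prefixing it with $\langle\mathsf{order}\rangle$ gives a formula orienting $p$. ∎

### 3.3 Treewidth

**Lemma 3.3.** *In variant A, every $G(t)$ has treewidth at most four. In variant B, the treewidth is bounded by a constant.*

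*Proof.* For variant B, use one bag per node, containing its gadget, its interface and the interfaces of its children.

For variant A, we build by induction a decomposition with bags of size at most five, one of which is $\{r,p^+,p^-\}$. The case of $o$ is immediate.

For $\otimes$, start with a bag $M$ consisting of the four vertices $m^{\sigma\tau}$. For each pair $z\in\{p,p_1,p_2\}$, let $r_z$ be its head, and let $M_z$ consist of the two neighbours of $z^-$ in $M$. Attach to $M$ the path of bags
$$M\cup\{z^+\},\qquad M_z\cup\{z^+,z^-\},\qquad \{r_z,z^+,z^-\}.$$

For $\mathsf{cmp}$, start with the path of bags
$$\{r,p^+,p^-\},\qquad B=\{p^+,p^-,r_1,r_2,r_3\},\qquad B'=\{a^+,a^-,r_1,r_2,r_3\}.$$
For each $i$, with $j\equiv i+1\pmod 3$, attach to $B$ the path
$$\{p^+,p^-,r_i,r_j,e_{ji}\},\qquad\{p^+,r_i,e_{ji},e_{ij}\},$$
and attach to $B'$ the path
$$\{a^+,a^-,r_i,p_i^+,p_i^-\},\qquad \{r_i,p_i^+,p_i^-\}.$$

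In both cases, glue the decomposition of child $i$ along the bag $\{r_i,p_i^+,p_i^-\}$. Every edge lies in a bag, and the bags containing any given vertex are connected. ∎

### 3.4 From Labelled Graphs to Simple Graphs

Let $G^\sigma(t)$ be $G(t)$ with one new vertex and an edge, carrying a new label $\mathsf{mark}$, from that vertex to $p^\sigma$. Call a labelled graph *admissible* if it is a disjoint union of graphs of the forms $G(t)$ and $G^\sigma(t)$.

**Lemma 3.4.** *For each variant there is a map $X\mapsto\widehat X$ from admissible graphs to simple graphs with the following properties.*

1. *Isomorphic graphs have isomorphic images.*
2. *If a modal formula holds somewhere in $X$ and nowhere in $Y$, then colour refinement distinguishes $\widehat X$ from $\widehat Y$.*
3. *In variant A, the images have treewidth at most four. In variant B, they have maximum degree at most three and bounded treewidth.*
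4. *Applying the map to the outputs of a local transduction gives a local transduction.*

*Proof.* In variant B, we first reduce the degree. Number the labels $1,\dots,\ell$. By inspection, each vertex has at most two incoming and at most two outgoing edges with any given label.

Replace each vertex $v$ by a path $v_1\to\dots\to v_{2\ell}$, with a pendant edge $v_k\to v_k'$ for each $k$. Give these $4\ell-1$ edges distinct new labels, the same for all $v$. Replace each edge $u\xrightarrow{\lambda}v$ by $u'_\lambda\xrightarrow{\lambda}v'_{\ell+\lambda}$. The degree is now at most three, and the treewidth stays bounded. Modal formulas translate by representing $v$ as $v_1$ and replacing each modality by a fixed sequence of modalities.

Next, in both variants, we remove labels and directions. Number the current labels by positive integers. Replace each edge $u\xrightarrow\lambda v$ by an undirected path $u,x,y,v$. Attach a pendant path with $2\lambda$ new vertices to $x$, and one with $2\lambda+1$ new vertices to $y$. This step does not increase a treewidth bound of at least two or a degree bound of at least three. Items 1 and 3 follow.

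For item 2, let $D_1$ say that a vertex has degree one. Let $D_{k+1}$ say that it has degree two, has a neighbour satisfying $D_k$, and satisfies none of $D_1,\dots,D_k$. All neighbours of the original vertices have degree three. So for $k\ge2$, the formula $D_k$ holds exactly at the $k$-th vertices of pendant paths, counted from their free ends.

For $k\ge 2$, let $S_k$ say that a vertex has degree three and a neighbour satisfying $D_k$. It holds exactly where a pendant path of length $k$ is attached. The original vertices are those that satisfy no $D_k$ or $S_k$ with $k\ge2$ and have no neighbour satisfying $D_2$. Only finitely many $k$ are relevant, so all these properties are expressible in $\mathsf C^2$. A modality $\langle\lambda\rangle$ becomes three steps: to $S_{2\lambda}$, then to $S_{2\lambda+1}$, then to an original vertex. Backward modalities are symmetric. Thus every modal formula translates into $\mathsf C^2$.

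For item 4, recall that an output edge of a local transduction is determined by the origin of its source and a bounded amount of information. The new vertices on that edge can therefore be further copies of that origin. The same applies to the vertices introduced when reducing the degree. ∎

## 4 Threshold Contexts

A *context* is a term with exactly one occurrence of a hole $\square$. We write $C(u)$ for the result of filling the hole with a term, and $C\circ C'$ for the result of filling it with a context. Put
$$s=\square\otimes o,\qquad \underline j=s^j(o).$$
The *numeral* $\underline j$ has height $j$, and it is polarised by Lemma 3.2.

**Definition 4.1 (Threshold).** A context $C$ has *threshold $n$* if:

1. $C(\underline j)$ is flippable for all $j<n$;
2. $C(\underline j)$ is polarised for all $j\ge n$;
3. the heights of $C(\underline n),C(\underline{n+1}),\dots$ are strictly increasing.

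For a context $C$ and a term $u$, define the context
$$C\lhd u=\mathsf{cmp}\big(C(\square),\,C(u),\,C(u)\big).$$
It uses $C$ three times, but it has only one hole.

**Lemma 4.2.** *The context $s$ has threshold $0$. If $C$ has threshold $n$, then $C\lhd\underline n$ has threshold $n+1$. If $C$ has threshold $n+1$, then $C\circ s$ has threshold $n$.*

*Proof.* The first and last statements follow from $s(\underline j)=\underline{j+1}$. For the middle one, consider
$$(C\lhd\underline n)(\underline j)=\mathsf{cmp}\big(C(\underline j),C(\underline n),C(\underline n)\big).$$
If $j<n$, the first argument is flippable. If $j=n$, the arguments are equal. In both cases the term is flippable by Lemma 3.2(3).

If $j>n$, the arguments are polarised and the first is strictly higher than the others. The term is then polarised by Lemma 3.2(4). Its height is one more than that of $C(\underline j)$, which gives the third condition. ∎

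For a context $T$ and a term $N$, let
$$\mathrm{step}(T,N)=\Big(\big(((T\lhd N)\lhd s(N))\lhd s(s(N))\big)\circ s,\ \ s(s(N))\Big).$$
Define $C_n$ by $\mathrm{step}^n(s,o)=(C_n,\underline{2n})$. Each step raises the threshold three times and lowers it once, so we obtain the following.

**Corollary 4.3.** *The context $C_n$ has threshold $2n$.*

The final composition with $s$ puts a fresh node directly above the hole. This will make our transductions local.

## 5 Undecidability of Equivalence

### 5.1 Trees That Describe Runs

Fix a two-counter machine. Each transition has a source state, a target state, and, for each counter $i\in\{1,2\}$, a test and an increment $\delta_i\in\{-1,0,1\}$. The test is *zero*, *positive* or *none*. An increment of $-1$ is allowed only with the test *positive*.

Let $H$ be the set of $n$ for which the machine reaches its halting state from its initial state with counters $(n,0)$. By Minsky's theorem [18], the machine can be chosen so that $H$ is $\Sigma^0_1$-complete.

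Add a new state $\mathsf{load}$ and two transitions without tests. The transition $\mathsf{inc}$ loops at $\mathsf{load}$ and increments the first counter. The transition $\mathsf{start}$ goes from $\mathsf{load}$ to the initial state and leaves the counters unchanged.

The input alphabet has a leaf symbol $\bot$ and, for each transition $\theta$, a symbol $\theta$ of arity $m$. The constant $m$ is chosen in Section 5.2. Put
$$d(\theta)=(d_0,d_1,d_2)=(2,\ 2+\delta_1,\ 2+\delta_2),$$
and note that all three entries are positive. The *value* of a tree is computed along its leftmost branch:
$$\mathrm{val}(\bot)=(0,0,0),\qquad \mathrm{val}\big(\theta(w_1,\dots,w_m)\big)=\mathrm{val}(w_1)+d(\theta).$$
A value $(x_0,x_1,x_2)$ represents the counters $(x_1-x_0,\,x_2-x_0)$.

**Definition 5.1.** A tree is *correct* if, in each of its subtrees $\theta(w_1,\dots,w_m)$, the trees $w_1,\dots,w_m$ have the same value, and the counters it represents pass the tests of $\theta$.

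### 5.2 A Copyless Transducer That Tests Correctness

We process trees from the leaves upwards, using registers that hold terms and contexts, in the style of [1]. For each $i\in\{0,1,2\}$ there are context registers $T_i,T_i'$ and term registers $N_i,N_i'$. There is one more term register $L$, the *log*. At a leaf, every context register holds $s$ and every term register holds $o$.

At an inner node, $R^{(k)}$ denotes the content of register $R$ at the $k$-th child. To define the update for $\theta$, first write the following list of expressions in the unprimed registers, expanding all abbreviations.

- **New contents.** For each $i\in\{0,1,2\}$, write two copies of the pair $\mathrm{step}^{d_i}(T_i,N_i)$.
- **Guards.** For a *zero* test on counter $i$, write $T_0(N_i)$ and $T_i(N_0)$. For a *positive* test on counter $i$, write $(T_0\lhd N_0)(N_i)$.

These lists do not depend on $m$. Choose $m\ge2$ to be at least the total number of register occurrences in the list of any transition. In each list, give the $k$-th register occurrence the superscript $(k)$, so that it is read from the $k$-th child.

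The two copies of the pair for $i$ become the new contents of $(T_i,N_i)$ and $(T_i',N_i')$. The new log is the $\otimes$-product, in a fixed order and bracketing, of the logs $L^{(1)},\dots,L^{(m)}$, the guards, and the *checks*
$$T_i'^{\,(k)}\big(N_i'^{\,(k+1)}\big)\qquad\text{for } i\in\{0,1,2\},\ k\in\{1,\dots,m\},$$
where $m+1$ is read as $1$. The update is *copyless*: each $R^{(k)}$ is used at most once altogether.

Write $L(w)$ for the log at the root of $w$.

**Lemma 5.2 (Correctness test).** *If $w$ is not correct, then $L(w)$ is flippable. If $w$ is correct and has value $(x_0,x_1,x_2)$, then $L(w)$ is polarised, and at the root*
$$T_i=T_i'=C_{x_i},\qquad N_i=N_i'=\underline{2x_i}.$$

*Proof.* We use induction on $w$. The leaf case is immediate, so let $w=\theta(w_1,\dots,w_m)$. By Lemma 3.2(2), the log is flippable if one of its factors is flippable, and polarised if all of them are polarised.

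If some $w_k$ is not correct, then $w$ is not correct, and the factor $L^{(k)}$ is flippable. The contents of the other registers are irrelevant in this case.

Suppose that all $w_k$ are correct, with values $x^{(k)}$. By induction and Corollary 4.3, the check with indices $i,k$ is polarised if $x_i^{(k)}\le x_i^{(k+1)}$, and flippable otherwise. If the values are not all equal, then $w$ is not correct. Since the inequalities form a cycle, one of them fails, and the log is flippable.

It remains to treat the case where all children have the same value $x$. Their logs and all checks are polarised. The children also agree on every register other than $L$, so the superscripts in the guards and new contents can be ignored.

The guards for a *zero* test are $C_{x_0}(\underline{2x_i})$ and $C_{x_i}(\underline{2x_0})$. Both are polarised if $x_i=x_0$, and otherwise one is flippable.

The guard for a *positive* test is $(C_{x_0}\lhd\underline{2x_0})(\underline{2x_i})$. Its context has threshold $2x_0+1$. So it is polarised if $x_i>x_0$, and flippable otherwise.

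Hence the log is polarised if the tests pass, and flippable if they do not. Finally,
$$\mathrm{step}^{d_i}\big(C_{x_i},\underline{2x_i}\big)=\big(C_{x_i+d_i},\underline{2(x_i+d_i)}\big),$$
which gives the claimed contents of the other registers. ∎

### 5.3 From Registers to Local Transductions

**Lemma 5.3.** *There are local transductions $h^+$ and $h^-$ such that $h^\sigma(w)$ is the disjoint union of $G^\sigma(L(w))$ and a graph $J(w)$. Here $J(w)$ is a disjoint union of graphs of terms and does not depend on $\sigma$.*

*Proof.* Each occurrence of $o$, $\otimes$ or $\mathsf{cmp}$ in the update at an input node $x$ creates one term node, with origin $x$. The updates are copyless, so this node is never duplicated.

Some register contents are not used by the parent. We keep these as separate terms, together with all registers at the root other than $L$. If such a content is a context, we fill its hole with a fresh $o$, whose origin is the input node holding the register. All created nodes then form a disjoint union of terms, one of which is $L(w)$.

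The root of every register content at $x$ is created at $x$. In a context, so is the parent of the hole. At leaves this is clear. For the log, it holds because the product has at least two factors. For the other registers, it follows from the definition of $\mathrm{step}$ and from $d_i\ge1$. Which created nodes play these roles is determined by the label of $x$.

Consequently, every parent–child link made by the update at $x$ joins nodes whose origins lie among $x$ and its children. These links are determined by the labels of $x$ and its children. The union of terms is therefore first-order definable, with linked nodes having origins at distance at most two.

Replace each term node by its interface and gadget, using further copies of its origin. Finally, add the $\mathsf{mark}$-edge at the root of $L(w)$, whose origin is the input root. ∎

### 5.4 Proof of Theorem 2.2

Declare the target state of $\bot$ to be $\mathsf{load}$. Let $\psi_n$ be a first-order sentence, computable from $n$, that says:

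1. the source state of each inner node is the target state of each of its children;
2. the target state of the root is the halting state;
3. below each node labelled $\mathsf{start}$, the leftmost branch consists of exactly $n$ nodes labelled $\mathsf{inc}$, followed by a leaf.

Some correct tree satisfies $\psi_n$ if and only if $n\in H$. Indeed, the leftmost branch of such a tree, read upwards, is $\mathsf{inc}^n\,\mathsf{start}$ followed by a halting run from the counters $(n,0)$. Conversely, given this sequence of transitions, take the complete $m$-ary tree whose nodes at height $j\ge1$ carry the $j$-th transition.

Define
$$f(w)=\widehat{h^+(w)},\qquad g_n(w)=\begin{cases}\widehat{h^-(w)}&\text{if } w\models\psi_n,\\[2pt] \widehat{h^+(w)}&\text{otherwise.}\end{cases}$$
By Lemmas 3.4 and 5.3, these are local transductions. Variant A gives outputs of treewidth at most four. Variant B gives outputs of degree at most three and bounded treewidth.

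Suppose that $n\notin H$. If $w\not\models\psi_n$, the two outputs are equal. If $w\models\psi_n$, then $w$ is not correct, so $L(w)$ is flippable by Lemma 5.2. The flip extends to an isomorphism $h^+(w)\cong h^-(w)$. Hence $f(w)\cong g_n(w)$.

Suppose that $n\in H$, and take a correct tree $w$ satisfying $\psi_n$. Then $L(w)$ is polarised. The formula $\langle\mathsf{mark}\rangle\alpha_{L(w)}$ holds at one vertex of $h^+(w)$ and at no vertex of $h^-(w)$. By Lemma 3.4(2), colour refinement distinguishes $f(w)$ from $g_n(w)$. ∎

## 6 Consequences

### 6.1 Relaxations and Axiomatisations

**Corollary 6.1.** *Let $\sim$ be an equivalence on simple graphs that is implied by isomorphism and implies indistinguishability by colour refinement. Then the set*
$$\{n : f(w)\sim g_n(w)\text{ for all }w\}$$
*is not recursively enumerable.*

*Proof.* By Theorem 2.2, it is the complement of $H$. ∎

This applies to every level of the Weisfeiler–Leman hierarchy, and to equality of homomorphism counts from trees [9].

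Consider any syntax for tree-to-graph functions into which local transductions with outputs of treewidth at most four can be effectively translated. By the corollary, no recursively enumerable proof system for this syntax is sound and complete for equivalence. This excludes finitary equational axiomatisations in the sense of [5], and also systems with implications or induction rules.

### 6.2 Algebraic Invariants

The next result needs no assumption of computability. For simple graphs $A$ and $B$ with three numbered vertices each, let $A\oplus B$ be the graph obtained by gluing them along these vertices. A graph invariant $P$ with values in a field has *connection rank* $\rho$ if the infinite matrix $\big(P(A\oplus B)\big)_{A,B}$ has rank $\rho$. Every MSO-definable graph polynomial has finite connection rank [13, 17].

**Theorem 6.2.** *There are pairs of graphs $(X_n^+,X_n^-)_{n\in\mathbb N}$ of treewidth at most four, each pair distinguished by colour refinement, with the following property. Every invariant of finite connection rank $\rho$ distinguishes at most $\rho$ of these pairs.*

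*Proof.* Use variant A. The graph $G^\sigma(C_n(\underline{2j}))$ is the union of $G(\underline{2j})$ and a graph depending only on $n$ and $\sigma$. These share three interface vertices and no edges. The encoding of Lemma 3.4 acts edge by edge, so the encoded graph has the form $A_n^\sigma\oplus B_j$. By Corollary 4.3 and Lemma 3.4,
$$A_n^+\oplus B_j\cong A_n^-\oplus B_j\qquad\text{for } j<n,\tag{$*$}$$
whereas colour refinement distinguishes the two graphs $X_n^\sigma=A_n^\sigma\oplus B_n$.

The matrix $M_{nj}=P(A_n^+\oplus B_j)-P(A_n^-\oplus B_j)$ has rank at most $\rho$, since its rows are restrictions of differences of rows of the connection matrix. It is triangular by $(*)$. Hence at most $\rho$ of its diagonal entries are nonzero. ∎

The same graphs explain why the Hilbert method cannot reach treewidth four. Consider the equations $X\oplus B_j\cong Y\oplus B_j$, for $j\in\mathbb N$, in the unknowns $X,Y$. The pair $(A_n^+,A_n^-)$ satisfies those with $j<n$ and violates the one with $j=n$. So the system is not equivalent to any finite subsystem. By Hilbert's Basis Theorem, the isomorphism types involved cannot be injectively encoded as tuples of a fixed length over a commutative field in such a way that gluing becomes a polynomial map.

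### 6.3 Macro Tree Transducers with a Commutative Symbol

Boiret, Piórkowski and Schmude [3] proved decidability for register automata that store unordered contexts with a bounded number of holes. Macro tree transducers [12] have no such bound.

**Corollary 6.3.** *It is undecidable whether two total deterministic macro tree transducers agree on all inputs modulo commutativity of one binary output symbol.*

*Proof.* Use variant B. Its graphs are acyclic, and each vertex has at most two outgoing edges per label. Unfold a vertex $v$ into a term $U(v)$ as follows. The root symbol records the set of labels on edges leaving $v$, and has one argument for each such label. The argument is $U(v')$ if the label has one target $v'$. It is $\{U(v'),U(v'')\}$ if there are two targets, where $\{\cdot,\cdot\}$ is the commutative symbol.

If a term is flippable, then $U(p^+)$ and $U(p^-)$ are equal modulo commutativity. If it is polarised, they are not, because vertices with equal unfoldings satisfy the same forward formulas.

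Represent a term by the triple $\big(U(r),U(p^+),U(p^-)\big)$. Represent a context by such a triple with three parameters, standing for the interface at its hole. The operations $\otimes$ and $\mathsf{cmp}$, and the filling of holes, act on these triples by substitution. So the updates of Section 5.2 are the rules of a macro tree transducer with three states per register.

The first transducer outputs $U(p^+)$ for $L(w)$. The second outputs $U(p^-)$ if $w\models\psi_n$, and $U(p^+)$ otherwise. The test is a regular look-ahead, which can be effectively removed from total deterministic macro tree transducers [12]. As in Section 5.4, the transducers agree modulo commutativity if and only if $n\notin H$. ∎

## 7 Decidability for Degree Two

In this section we show that the degree bound in Theorem 2.2 cannot be lowered.

**Theorem 7.1.** *Equivalence is decidable for MSO transductions from trees to vertex-coloured simple graphs of maximum degree at most two.*

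The difficulty is that a cycle has no distinguished starting point. We use the fact that a cyclic word is determined by its correlations of bounded order. This is due to Grünbaum and Moore [14] and to Pebody [19], with order six. For completeness, we include a short version of the Fourier argument for order seven.

**Lemma 7.2.** *Let $u,v:\mathbb Z_n\to\mathbb Q_{>0}$ satisfy*
$$\sum_{p\in\mathbb Z_n}u(p+k_1)\cdots u(p+k_7)=\sum_{p\in\mathbb Z_n}v(p+k_1)\cdots v(p+k_7)$$
*for all $k_1,\dots,k_7$. Then $v$ is a rotation of $u$.*

*Proof.* Let $\zeta=e^{2\pi i/n}$ and $\tilde u(a)=\sum_p u(p)\zeta^{ap}$. Taking Fourier transforms gives $\prod_l\tilde u(a_l)=\prod_l\tilde v(a_l)$ whenever $a_1+\dots+a_7=0$. In particular, $\tilde u(0)=\tilde v(0)>0$. Padding with zeros shows that the identity also holds for shorter sequences with sum zero.

The sequence $(a,-a)$ shows that $\tilde u$ and $\tilde v$ have the same support $S$, and that $\rho=\tilde v/\tilde u$ satisfies $\rho(-a)=\rho(a)^{-1}$ on $S$. We obtain:

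> (†) Two sequences in $S$ with the same sum and total length at most seven have the same product of $\rho$-values.

Since $u$ is rational, Galois conjugation shows that if $a\in S$, then $S$ contains all generators of the subgroup $\langle a\rangle$.

Every element of a finite cyclic group is a sum of two or three generators. For odd prime-power order, both lengths are always possible. For order a power of two, the parity of the element dictates the length. The general case follows from the Chinese Remainder Theorem.

For $a\in S$ and $b\in\langle a\rangle$, write $b$ as such a sum, and let $\chi_a(b)$ be the product of the $\rho$-values of the summands. By (†), this is well defined, $\chi_a(0)=1$, and $\chi_a(b+a)=\chi_a(b)\rho(a)$. Thus $\chi_a$ is a character of $\langle a\rangle$, say $\chi_a(b)=\zeta^{t_ab}$, and $\chi_a(a)=\rho(a)$.

Again by (†), $\chi_a$ and $\chi_{a'}$ agree on $\langle a\rangle\cap\langle a'\rangle$. So $t_a\equiv t_{a'}$ modulo the greatest common divisor of the orders of $a$ and $a'$. By the Chinese Remainder Theorem for non-coprime moduli, some $t$ is congruent to every $t_a$ modulo the order of $a$. Then $\tilde v(a)=\zeta^{ta}\tilde u(a)$ for all $a$, which means that $v(p)=u(p-t)$. ∎

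*Proof of Theorem 7.1.* We first reduce to outputs that are disjoint unions of coloured directed cycles. Replace each undirected cycle by its two orientations. Replace each path with colours $c_1\cdots c_n$ by the directed cycle $c_1\cdots c_n\,\#\,c_n\cdots c_1\,\#$, where $\#$ is a new colour. This preserves and reflects isomorphism. The result is again an MSO transduction, since the preorder of the input tree lets us choose an orientation of each component.

Identify colours with positive integers. For a cycle coloured by $u:\mathbb Z_n\to\mathbb N_{>0}$, define the nonzero polynomial
$$D(u)=x_0^{\,n}\sum_{p\in\mathbb Z_n}\ \sum_{0\le k_1,\dots,k_7<n}\ \prod_{l=1}^{7}u(p+k_l)\,x_l^{k_l}.$$
It is invariant under rotation, and by Lemma 7.2 it determines the cycle. For a union $X$ of cycles, put
$$P(X)=\prod_{u\text{ a cycle of }X}\big(1+y\,D(u)\big).$$
As a polynomial in $y$, this has roots $-1/D(u)$, counted with multiplicity. So $P(X)$ is a complete isomorphism invariant.

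A summand in the expansion of $P(X)$ selects some cycles and chooses $p,k_1,\dots,k_7$ in each of them. Such a choice is described bijectively by the following sets, to which we assign weights:

- the set of chosen vertices $p$, with weight $y$;
- the union of the selected cycles, with weight $x_0$;
- for each $l$, the union of the arcs $\{p,\dots,p+k_l-1\}$, with weight $x_l$;
- for each $l$ and each colour $c$, the set of vertices $p+k_l$ of colour $c$, with weight $c$.

The summand is the product of the weights, each raised to the size of its set. The tuples of sets that arise in this way are MSO-definable.

Let $h$ be one of the given transductions. A set of output vertices is a tuple of sets of input nodes. We can therefore compute a deterministic bottom-up automaton that recognises the valid annotations of an input tree by such sets. Summing over annotations, with their weights, gives a weighted tree automaton over the field $\mathbb Q(x_0,\dots,x_7,y)$ that computes $w\mapsto P(h(w))$.

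Equivalence of weighted tree automata over a computable field is decidable, by computing the linear span of the reachable vectors [20]. Applying this to the two transductions proves the theorem. ∎

The proof also applies directly to outputs that are directed cycles. In particular, it decides whether two deterministic two-way transducers always produce conjugate strings.

## 8 Conclusions

Equivalence of MSO transductions is undecidable on graphs of bounded treewidth, so decision procedures and complete axiomatisations have to be sought for smaller classes. Three cases seem the most interesting.

The first is treewidth two and three. Unordered forests are decidable [3] and treewidth four is not, and we do not know where the boundary lies. The case of planar outputs is open as well.

The second is string inputs. Our reduction needs branching, because different subtrees supply the copies of each register. We conjecture that equivalence is decidable for MSO transductions from strings to graphs, and hence for inputs of bounded pathwidth.

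The third is the classical equivalence problem for macro tree transducers with ordered outputs. Corollary 6.3 does not settle it, since our flips rely on exchanging the arguments of a commutative symbol. It does show that any decision procedure for that problem must make essential use of the order on siblings.
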